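\documentclass[10pt, reqno]{article}
\usepackage{latexsym, amsmath, amssymb, a4}

\newcommand{\p}{\partial}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. \ }
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Band-Edge Asymptotics for High-Contrast Phononic Crystals
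and Generic Opening of Band Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elastic waves in a periodic array of soft inclusions as the stiffness
$\mu$ of the surrounding matrix tends to infinity, in any dimension $d\ge2$. For
every Lipschitz inclusion we show that each nonzero band edge approaches its limit
at the exact rate $1/\mu$ and is the sum of a convergent series in a fractional
power of $1/\mu$. No eigenvalue is assumed to be simple. We then ask when the
gap-opening criterion of Ammari, Kang and Lee is fulfilled. We prove that a generic
convex isotropic inclusion, in the sense of Baire, fulfills it infinitely many
times, whatever the density of the matrix. We also exhibit an orthotropic material
for which the same generic statement holds, while a square inclusion never fulfills
the criterion. Thus, unlike in the scalar case, the limit spectrum can be the whole
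half-line.
\end{abstract}

\tableofcontents

\section{Introduction}

A periodic elastic composite may forbid wave propagation in certain frequency
intervals, and placing soft inclusions in a stiff matrix is a standard way of
producing such band gaps. For scalar waves the mechanism is well understood. Hempel
and Lienau \cite{HL} and Zhikov \cite{Zh} showed that the high-contrast limit of
the spectrum has infinitely many gaps, whatever the shape of the inclusion. For
elastic waves a gap must stop all polarizations at once, and the shape matters.

The model is as follows. Let $Y=]0,1[^d$, $d\ge2$. By an \emph{inclusion} we mean a
Lipschitz domain $D$ such that $\overline D\subset Y$ and $Y\setminus\overline D$
is connected. The translates $D+n$, $n\in\ZZ^d$, have density $1$ and elasticity
tensor $\tC$. The matrix has density $\rho>0$ and elasticity tensor
$\mu\mathsf C_1+\mathsf C_2$. All three tensors are constant and have the usual
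symmetries, and $\tC$ and $\mathsf C_1$ are positive definite on symmetric
matrices. The spectrum of the crystal is a union of bands
$[z_n^-(\mu),z_n^+(\mu)]$, $n\ge1$, where $z=\omega^2$ is the squared frequency.

Ammari, Kang and Lee \cite{AKL} treated the case of two isotropic phases in the
plane, with $\mu$ the shear modulus of the matrix. They expanded simple Bloch
eigenvalues as $\mu\to+\infty$, separately in three regimes of the quasi-momentum.
They identified the limiting bands as $[\nu_n,\omega_n^2]$, where $\omega_n^2$ are
the Dirichlet eigenvalues of $D$ and $\nu_n$ are those of the problem in which the
matrix may translate rigidly. This led them to the criterion
\beq\label{crit}
\omega_n^2<\nu_{n+1}
\eeq
for a gap above the $n$th band. (In their notation $\nu_{j+2}=\widetilde\omega_j^2$,
and the criterion reads $\omega_{j+1}<\widetilde\omega_j$.) They left open which
inclusions satisfy \eqref{crit}, and doubted that this could be decided by
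analysis.

Since then, Lipton and Perera \cite{LP} have obtained convergent power series at
fixed quasi-momentum. Estimates uniform in the quasi-momentum are due to Cooper,
Kamotski and Smyshlyaev \cite{CKS} and to Cherednichenko, Kiselev, Vel\v ci\'c and
\v Zubrini\'c \cite{CKVZ}. These have order $\mu^{-1/2}$ when the comparison is
made with the homogenized operator. The order $\mu^{-1}$ is reached in \cite{CKVZ}
with a more elaborate approximating operator, whose spectrum depends on $\mu$. As
for the gaps, they are the intervals on which an effective mass matrix is negative
definite \cite{AGM,ZP}. If $D$ is so symmetric that this matrix is a multiple of
the identity, the scalar argument applies; see \cite{ZP,LP}. We know of no result
giving gaps near an arbitrary convex shape. Gaps can disappear when the inclusion
is soft in shear only \cite{Co}, but that is a different limit problem.

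We prove three results. First, every nonzero band edge satisfies
$$
z_n^+(\mu)=\omega_n^2-\frac{\kappa_n^+}{\mu}+\cdots,\qquad
z_n^-(\mu)=\nu_n-\frac{\kappa_n^-}{\mu}+\cdots,\qquad \kappa_n^\pm>0,
$$
where the dots stand for convergent series in a fractional power of $1/\mu$
(Theorems \ref{thmrate} and \ref{thmseries}). In the variable $1/z$ the error
$O(1/\mu)$ is uniform in $n$. This replaces the rate $\mu^{-1/2}$ of convergence to
the limit spectrum by the optimal one. Second, and this is our main result, for any
isotropic material in any dimension, the convex inclusions that satisfy
\eqref{crit} for infinitely many $n$ and for every density $\rho$ form a residual
set (Theorem \ref{thmgeneric}). Third, there is an orthotropic material for which
this is still true, but for which a square inclusion satisfies \eqref{crit} for no
$n$ (Theorem \ref{thmsquare}). So ``generic'' cannot be replaced by ``every'' for
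general elastic materials. We do not decide whether it can for isotropic ones.

The proof of the main result compares two bounds on the determinant of the
effective mass matrix at distance $\eta$ from the real axis. Where there is no gap,
the determinant is $O(\eta^{1-d})$. On the other hand, after four thin caps are cut
from a convex inclusion, shear waves of all polarizations can be trapped between
the new faces at a common frequency, and the determinant is then much larger. The
trapped waves are an elastic version of the classical bouncing-ball modes
\cite{BB}.

In Section 2 we set up the limit problems and prove the determinant bound. Section
3 contains the asymptotics of the band edges. The generic gap-opening theorem is
proved in Section 4, and the gapless example is given in Section 5.

\section{Preliminaries}

We first fix the variational setting. We then relate \eqref{crit} to the effective
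mass matrix, and finally recall two facts about subanalytic sets.

\subsection{The Bloch problem and the two limit problems}

Let $e(\bu)=\frac12(\nabla\bu+\nabla\bu^t)$ and
\begin{gather*}
\tE(\bu,\bv)=\int_D\tC e(\bu):\overline{e(\bv)},\qquad
\langle\bu,\bv\rangle=\int_D\bu\cdot\overline\bv
 +\rho\int_{Y\setminus D}\bu\cdot\overline\bv,\\
a(\bu,\bv)=\int_{Y\setminus D}\mathsf C_1e(\bu):\overline{e(\bv)},\qquad
b(\bu,\bv)=\int_{Y\setminus D}\mathsf C_2e(\bu):\overline{e(\bv)} .
\end{gather*}
We write $a(\bu)=a(\bu,\bu)$, and so on, and $\|\bu\|^2=\langle\bu,\bu\rangle$. Fix
$\mu_0\ge1$ such that $|b(\bu)|\le\mu_0a(\bu)/2$ for all $\bu$. We always assume
$\mu\ge\mu_0$.

Let $H_\alpha$ consist of the restrictions to $Y$ of the fields
$\bu\in H^1_{\rm loc}(\RR^d)^d$ such that $e^{-\ii\alpha\cdot x}\bu$ is periodic.
The Bloch eigenvalues $z_1(\alpha,\mu)\le z_2(\alpha,\mu)\le\cdots$ are those of
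the form $q_\mu=\tE+\mu a+b$ on $H_\alpha$, relative to $\langle\ ,\ \rangle$. The
band edges $z_n^-(\mu)$ and $z_n^+(\mu)$ are the minimum and the maximum of
$z_n(\alpha,\mu)$ over $\alpha\in[-\pi,\pi]^d$.

Let $A=-\nabla\cdot(\tC e(\cdot))$ in $D$ with the Dirichlet condition. It has
eigenvalues $0<\omega_1^2\le\omega_2^2\le\cdots$ and real orthonormal
eigenfunctions $\bu_j$. Fields in $H_0^1(D)^d$ are extended by zero. Let
$\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\tE$, relative to
$\langle\ ,\ \rangle$, on the space
$$V=H^1_0(D)^d\oplus\{\mbox{constant fields on }Y\}.$$
Then $\nu_1=\cdots=\nu_d=0$ and $\nu_n\le\omega_n^2$. Put
$\bar\rho=|D|+\rho|Y\setminus D|$. Projecting out the constants, as in \cite{AKL},
gives
\beq\label{minmax}
\nu_{n+d}=\min_{N_n}\max_{0\ne\bu\in N_n}
\frac{\tE(\bu)}{\int_D|\bu|^2-\bar\rho^{\,-1}|\int_D\bu|^2},
\eeq
where $N_n$ runs over the $n$-dimensional subspaces of $H_0^1(D)^d$. In particular
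$\nu_n$ is nonincreasing in $\rho$.

\subsection{The effective mass matrix}

Let $\bfm_j=\int_D\bu_j$, so that $\sum_j\bfm_j\otimes\bfm_j=|D|I$, and define
\beq\label{mass}
M(z)=\rho|Y\setminus D|\,I+\sum_{j\ge1}\frac{\omega_j^2}{\omega_j^2-z}\,
\bfm_j\otimes\bfm_j .
\eeq
The product $zM(z)$ is Zhikov's matrix. The next lemma is known \cite{AGM,ZP}; we
include the proof to match it with \eqref{crit}.

\begin{lem}\label{lemmass}
Let $t>0$ be different from all $\omega_j^2$. Then $M(t)$ is negative definite if
and only if $\omega_n^2<t<\nu_{n+1}$ for some $n$.
\end{lem}

\pf For $\bu=\bc+\sum_j\beta_j\bu_j\in V$, completing squares gives
$$
\tE(\bu)-t\|\bu\|^2=\sum_j(\omega_j^2-t)
\Big|\beta_j-\frac{t\,\bfm_j\cdot\bc}{\omega_j^2-t}\Big|^2
-t\,M(t)\bc\cdot\overline\bc .
$$
Hence $\#\{j:\nu_j\le t\}-\#\{j:\omega_j^2<t\}$ is the number of nonnegative
eigenvalues of $M(t)$. Since $\nu_j\le\omega_j^2$ for all $j$, this difference
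vanishes exactly when $\omega_n^2<t<\nu_{n+1}$ for some $n$. \qed

The following bound uses the exponential representation of matrix Herglotz
functions (see \cite{GT}).

\begin{lem}\label{lemdet}
Let $z_0>0$, and suppose that $M(t)$ is negative definite for no
$t\in\,]z_0,z_0+1[$. Then
$$|\det M(z_0+\ii\eta)|\le\sqrt2\,\eta^{1-d}\,|\det M(z_0+\ii)|,\qquad0<\eta<1.$$
\end{lem}

\pf If $\im z>0$, then $\im M(z)$ is positive definite, so the eigenvalues of
$M(z)$ lie in the upper half-plane. The sum $f(z)$ of their principal logarithms is
holomorphic, with $e^f=\det M$ and $0<\im f<d\pi$. For real $t$ outside a discrete
set, $\im f(t+\ii0)=\pi\xi(t)$, where $\xi(t)$ is the number of negative
eigenvalues of $M(t)$. Thus $\im f$ is the Poisson integral of $\pi\xi$, and
$$
\log\frac{|\det M(z_0+\ii\eta)|}{|\det M(z_0+\ii)|}
=\int_\RR\xi(z_0+s)\Big(\frac s{s^2+\eta^2}-\frac s{s^2+1}\Big)ds .
$$
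The kernel has the sign of $s$. Its integral over $]0,\infty[$ is $\log(1/\eta)$,
and its integral over $]1,\infty[$ is at most $\frac12\log2$. Now use
$0\le\xi\le d$, together with $\xi(z_0+s)\le d-1$ for almost every $s\in\,]0,1[$.
\qed

\subsection{Subanalytic sets}

A subset of $\RR^m$ is \emph{semianalytic} if, near each point of $\RR^m$, it is a
finite union of sets given by finitely many real-analytic equations and
inequalities. A bounded set is \emph{subanalytic} if it is a projection of a
bounded semianalytic set. We use the following classical facts \cite{BM,vdD}.

\begin{thm}\label{thmsub}
The bounded subanalytic sets are closed under finite unions, intersections,
differences, products and projections. If a bounded function $f$ on
$]0,\epsilon_0]$ has a subanalytic graph, then for some integer $p\ge1$ it equals
a convergent power series in $\epsilon^{1/p}$ for all small $\epsilon>0$.
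\end{thm}

\section{Asymptotic behavior of the band edges}

In this section $D$ is an arbitrary inclusion. The constants $C$ depend only on
$D$, $\rho$ and the tensors, unless stated otherwise.

\subsection{The optimal rate}

We use the standard splitting of a field into a Dirichlet part and a harmonic
part; compare \cite{LP}.

\begin{lem}\label{lemsplit}
Every $\bu\in H_\alpha$ can be written uniquely as $\bu=\bu^0+\bv$, where
$\bu^0\in H^1_0(D)^d$ and $\tE(\bv,\cdot)=0$ on $H_0^1(D)^d$. Moreover,
$$
q_\mu(\bu)=\tE(\bu^0)+q_\mu(\bv),\qquad
\int_Y|\nabla\bv|^2\le\frac C\mu\,q_\mu(\bv).
$$
\end{lem}

\pf Only the inequality needs proof. By Korn's inequality in
$Y\setminus\overline D$, there is a rigid displacement $\mathbf r$ with
$\|\bv-\mathbf r\|^2_{H^1(Y\setminus\overline D)}\le Ca(\bv)$. Extend
$\bv-\mathbf r$ into $D$ by a bounded extension operator and add $\mathbf r$ back.
The resulting field has the same trace on $\p D$ as $\bv$, and its energy $\tE$ is
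at most $Ca(\bv)$. Since $\bv$ minimizes $\tE$ among fields with this trace,
$\int_Y|e(\bv)|^2\le Ca(\bv)$. Expansion in the plane waves
$e^{\ii(2\pi n+\alpha)\cdot x}$ gives $\int_Y|\nabla\bv|^2\le2\int_Y|e(\bv)|^2$ for
every $\alpha$. Finally, $a(\bv)\le2q_\mu(\bv)/\mu$. \qed

\begin{thm}\label{thmrate}
There is a constant $C$, independent of $n$ and $\mu$, such that
\beq\label{rate}
0\le\frac1{z_n^+(\mu)}-\frac1{\omega_n^2}\le\frac C\mu\quad(n\ge1),\qquad
0\le\frac1{z_n^-(\mu)}-\frac1{\nu_n}\le\frac C\mu\quad(n>d).
\eeq
For $n\le d$ we have $z_n^-=0$. Moreover, for each $n$ there is $c_n>0$ such that,
for all large $\mu$,
\beq\label{sharp}
z_n^+(\mu)\le\omega_n^2-\frac{c_n}\mu\quad(n\ge1),\qquad
z_n^-(\mu)\le\nu_n-\frac{c_n}\mu\quad(n>d).
\eeq
\end{thm}

\pf The space $H^1_0(D)^d$ lies in every $H_\alpha$, and $V$ lies in $H_\alpha$ for
$\alpha=0$. On both spaces $q_\mu=\tE$. So $z_n^+\le\omega_n^2$ and
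$z_n^-\le\nu_n$.

Let $n>d$, let $\alpha$ be arbitrary, and split $\bu\in H_\alpha$ as in Lemma
\ref{lemsplit}. Let $\bc$ be the mean of $\bv$ over $Y$. By Poincar\'e's
inequality, $\|\bv-\bc\|^2\le Cq_\mu(\bv)/\mu$. Suppose that $\bu^0+\bc\in V$ is
orthogonal to the eigenfunctions belonging to $\nu_1,\dots,\nu_{n-1}$. Then
$$
\|\bu\|\le\Big(\frac{\tE(\bu^0)}{\nu_n}\Big)^{1/2}
+\Big(\frac{Cq_\mu(\bv)}\mu\Big)^{1/2}
\le\Big(\frac1{\nu_n}+\frac C\mu\Big)^{1/2}q_\mu(\bu)^{1/2}.
$$
We have imposed $n-1$ linear conditions on $\bu$, so the max-min principle yields
$1/z_n(\alpha,\mu)\le1/\nu_n+C/\mu$. For $\alpha=(\pi,\dots,\pi)$ we have
$\int_Y|\bv|^2\le\int_Y|\nabla\bv|^2$. The same argument with $\bc=0$ and
$\bu^0\perp\bu_1,\dots,\bu_{n-1}$ then gives $1/z_n^+\le1/\omega_n^2+C/\mu$ for
every $n\ge1$. This proves \eqref{rate}.

For \eqref{sharp}, let $\zeta>0$ be $\omega_n^2$ or $\nu_n$, and let $S\subset V$
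be the span of the first $n$ eigenfunctions of the corresponding problem. Write
$S=S'\oplus S''$, where $S''$ is the part with eigenvalue $\zeta$. Put
$Q=q_\mu-\zeta\langle\ ,\ \rangle$. For $\bu\in S$, the functional $Q(\bu,\cdot)$
does not depend on $\mu$.

We claim that this functional is nonzero on $H_0^1(Y)^d$ if $0\ne\bu\in S''$.
Suppose that it vanishes. Test fields supported in $Y\setminus\overline D$ show
that the constant value of $\bu$ there is zero. Then $\bu$, extended by zero, is a
compactly supported solution of $\nabla\cdot(\tC e(\bu))+\zeta\bu=0$ in $\RR^d$.
Its Fourier transform is continuous and vanishes almost everywhere, so $\bu=0$.

Consequently there is a linear map $T:S''\to H_0^1(Y)^d$, independent of $\mu$,
with $Q(\bu'',T\bu'')=-\|\bu''\|^2$. For $\bu=\bu'+\bu''\in S$ and $\delta>0$,
$$
Q(\bu+\delta T\bu'')\le-g\|\bu'\|^2+C'\delta\|\bu'\|\,\|\bu''\|
-2\delta\|\bu''\|^2+C'\mu\delta^2\|\bu''\|^2,
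$$
where $g,C'>0$ depend on $n$ but not on $\mu$. If $\delta=1/(2C'\mu)$ and $\mu$ is
large, the right side is at most $-\delta\|\bu\|^2$. The fields
$\bu+\delta T\bu''$ therefore form an $n$-dimensional space on which the Rayleigh
quotient is at most $\zeta-\delta/2$. This space lies in every $H_\alpha$ in the
Dirichlet case, and consists of periodic fields in the other case. \qed

\subsection{Convergent expansions}

\begin{thm}\label{thmseries}
For each $n$ there are an integer $p\ge1$ and numbers $\kappa_n^\pm>0$ such that,
for all large $\mu$,
$$
z_n^+(\mu)=\omega_n^2-\frac{\kappa_n^+}\mu+\sum_{l>p}c^+_{l}\mu^{-l/p},\qquad
z_n^-(\mu)=\nu_n-\frac{\kappa_n^-}\mu+\sum_{l>p}c^-_{l}\mu^{-l/p},
$$
the second formula for $n>d$. Both series converge. If $\epsilon\mapsto
\alpha(\epsilon)$ is real-analytic at $0$, then $z_n(\alpha(\mu^{-1/2}),\mu)$ is
also a convergent series in a fractional power of $1/\mu$ for large $\mu$.
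\end{thm}

\pf Choose a smooth map $\Phi:\overline Y\to\RR^d$ equal to $x$ near $\p Y$ and to
$0$ near $\overline D$. Let $W$ be the space of periodic $H^1$ fields $\bv$ such
that $\tE(\bv,\cdot)=0$ on $H_0^1(D)^d$, and put
$\bv_\alpha=e^{\ii\alpha\cdot\Phi}\bv$. For $\epsilon=\mu^{-1/2}$, the map
$(\bu^0,\bv)\mapsto\bu^0+\epsilon\bv_\alpha$ is an isomorphism from
$H_0^1(D)^d\times W$ onto $H_\alpha$. It transforms $q_\mu-z\langle\ ,\ \rangle$
into
$$
F=\tE(\bu^0)+a(\bv_\alpha)+\epsilon^2\big(\tE(\bv)+b(\bv_\alpha)\big)
-z\|\bu^0+\epsilon\bv_\alpha\|^2 .
$$
So $z_n(\alpha,\mu)<z$ if and only if $F$ has at least $n$ negative squares.

The form $F$ acts on a fixed space and is real-analytic in $(\alpha,\epsilon,z)$,
including at $\epsilon=0$. For $|\epsilon|\le\mu_0^{-1/2}$ it is coercive up to a
compact form. This follows from Korn's inequality and the bound
$\|\bv\|_{H^1(Y)}\le C\|\bv\|_{H^1(Y\setminus\overline D)}$ on $W$. Hence, near any
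such parameter point, $F$ is uniformly coercive on a fixed closed subspace of
finite codimension. Its Schur complement with respect to that subspace is a finite
Hermitian matrix, analytic in the parameters, with the same number of negative
squares as $F$. That number is determined by the signs of finitely many polynomials
in the matrix entries. Therefore
$$
\{(\alpha,\epsilon,z)\in[-2\pi,2\pi]^d\times\,]0,\mu_0^{-1/2}]
\times[0,\omega_n^2+1]:\ z_n(\alpha,\epsilon^{-2})<z\}
$$
is semianalytic.

The graphs of $z_n^\pm(\epsilon^{-2})$, and of
$z_n(\alpha(\epsilon),\epsilon^{-2})$ for small $\epsilon$, are defined from this
set by inequalities and quantifiers over bounded sets. By Theorem \ref{thmsub} they
are subanalytic, and the three functions have convergent expansions. The first two
terms for $z_n^\pm$ are forced by \eqref{rate} and \eqref{sharp}. \qed

\begin{cor}\label{corgap}
Let $n\ge d$. There is a gap between the bands $n$ and $n+1$ as soon as
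$\omega_n^{-2}-\nu_{n+1}^{-1}>C/\mu$, with $C$ as in \eqref{rate}. In all cases
$z_{n+1}^--z_n^+=\nu_{n+1}-\omega_n^2+O(1/\mu)$, and this gap is either open for
all large $\mu$ or closed for all large $\mu$.
\end{cor}

\section{Gap opening for generic convex inclusions}

Let $\mathcal K$ be the set of convex inclusions, with the Hausdorff distance
between their closures. It is an open subset of the complete metric space of
compact convex sets, and hence a Baire space.

\subsection{An upper bound for the effective mass}

We first use Rellich's identity on spectral clusters, as is done for the Laplacian
in \cite{BH}.

\begin{lem}\label{lemupper}
Let $D\in\mathcal K$ be smooth and contain a ball of radius $r_0$. Then
$|M(z_0+\ii)|\le C$ for all $z_0>0$, where $C$ depends only on $d$, $r_0$, $\rho$
and $\tC$.
\end{lem}

\pf Let $x_0$ be the center of the ball, $X=x-x_0$, and $N$ the outward normal.
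Then $X\cdot N\ge r_0$ on $\p D$. Let $l\ge1$ be an integer and let $\bu$ be a real
combination of the $\bu_j$ with $l\le\omega_j<l+1$. Multiplying $(A-l^2)\bu$ by
$(X\cdot\nabla)\bu$ and integrating by parts gives
$$
\int_{\p D}(X\cdot N)\,\tC e(\bu):e(\bu)
=(2-d)\tE(\bu)+d\,l^2\|\bu\|^2-2\int_D(A-l^2)\bu\cdot(X\cdot\nabla)\bu .
$$
Both $\|(A-l^2)\bu\|$ and $\|\nabla\bu\|$ are at most $Cl\|\bu\|$, so the right
side is at most $Cl^2\|\bu\|^2$. Also $|\p D|\le2d$, by convexity. For a real unit
vector $\bc$ we obtain
$$
\Big|\int_DA\bu\cdot\bc\Big|=\Big|\int_{\p D}\tC e(\bu)N\cdot\bc\Big|
\le Cl\|\bu\|.
$$
Taking $\bu=\sum_{l\le\omega_j<l+1}\omega_j^2(\bfm_j\cdot\bc)\bu_j$ shows that
$\sum_{l\le\omega_j<l+1}\omega_j^4(\bfm_j\cdot\bc)^2\le Cl^2$. Thus
$$\sum_{l\le\omega_j<l+1}\omega_j^2|\bfm_j|^2\le C,$$
and this also holds for $l=0$. By \eqref{mass},
$$
|M(z_0+\ii)|\le C+C\sum_{l\ge0}
\frac1{1+\operatorname{dist}(z_0,[l^2,(l+1)^2])}\le C .
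$$
This proves the lemma. \qed

\subsection{Trapped shear waves}

For the rest of this section the inclusion is isotropic, with Lam\'e constants
$\tilde\mu>0$ and $\tilde\lambda>-2\tilde\mu/d$. Then
$$
A=-c_T^2\Delta-(c_L^2-c_T^2)\nabla\nabla\cdot,\qquad
c_T^2=\tilde\mu,\quad c_L^2=\tilde\lambda+2\tilde\mu,\quad
\tau:=c_T/c_L\in\,]0,1[.
$$

\begin{lem}\label{lemcut}
Let $D_0\in\mathcal K$ and $\varepsilon>0$. There are non-parallel unit vectors
$\bn_1,\bn_2$, points $O_1,O_2$, and positive numbers $r,r_0,L_1,L_2$ with the
following property. For each $\gamma\ge1$ and all sufficiently large $k$, there is
a smooth $D\in\mathcal K$, within distance $\varepsilon$ of $D_0$ and containing a
ball of radius $r_0$, such that for $i=1,2$
\beq\label{channel}
D\cap\{|y|<r\}=\{|y|<r,\ |s|<h_i(y)\},\qquad
h_i(y)=\ell_i\Big(1-\frac{\gamma^2|y|^2}{2k^2}\Big).
\eeq
Here the coordinates are given by $x=O_i+s\bn_i+y$ with $y\perp\bn_i$, and
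\beq\label{tuning}
L_i-2\pi/k\le\ell_i\le L_i,\qquad\cos(k\ell_i)=0,\qquad
|\sin(\tau k\ell_i)|\ge\tfrac12\sin(\pi\tau).
\eeq
\end{lem}

\pf By approximation we may assume that $D_0$ is smooth with positive curvature.
The gradient of the width of $D_0$ in the direction $\bn$ is the chord joining the
boundary points with normals $\pm\bn$. At a critical direction of the width, this
chord is parallel to $\bn$. Let $\bn_1$ maximize and $\bn_2$ minimize the width; if
the width is constant, take any two non-parallel directions. Let $O_i$ be the
midpoints of the two chords.

The four endpoints are distinct. By strict convexity, each closed chord lies
strictly between the two supporting hyperplanes at the ends of the other. Take
$L_i$ slightly smaller than half the length of the $i$th chord. For small $r$, the
cylinder $Z_i=\{|s|\le L_i,\ |y|\le r\}$ is then a compact subset of $D_0$ and of
the open slab $\{|s|<L_{3-i}\}$ associated with the other chord.

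The interval $[kL_i-2\pi,kL_i]$ contains two consecutive zeros $\theta,\theta+\pi$
of the cosine. Since $\sin\pi\tau\le|\sin\tau\theta|+|\sin\tau(\theta+\pi)|$, one
of them gives a number $\ell_i$ satisfying \eqref{tuning}.

Let $g_0+1$ be the gauge of $D_0$ about an interior point, and let
$g_i=|s|-h_i(y)$ in the $i$th coordinates. These three functions are convex. Let
$\vartheta$ be smooth and convex, zero on $]-\infty,-1]$, strictly increasing on
$[-1,\infty[$, and with $\vartheta(0)=1$. For a small fixed $\delta>0$ put
$$D=\{\vartheta(g_0/\delta)+\vartheta(g_1/\delta)+\vartheta(g_2/\delta)<1\}.$$
For large $k$ this is a smooth convex domain, and
$\{\max_ig_i\le-\delta\}\subset D\subset\{\max_ig_i<0\}$. It is therefore close to
$D_0$ and contains a fixed ball. On $Z_i$ the two functions other than $g_i$ are at
most $-\delta$, which gives \eqref{channel}. \qed

Fix a smooth function $0\le\chi\le1$ on $\RR^{d-1}$, compactly supported in
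$\{|y|<r\}$ and equal to $1$ for $|y|\le r/2$. Put
$$G(y)=\chi(y)e^{-\gamma|y|^2/2},\qquad z_0=c_T^2\big(k^2+(d-1)\gamma\big).$$
From now on, $C$ and $c$ are positive constants independent of $\gamma$ and $k$,
while the constants in $O(\cdot)$ may depend on $\gamma$.

\begin{lem}\label{lemmode}
Let $D$ be as in Lemma \ref{lemcut}, let $i\in\{1,2\}$, and let $\bp\perp\bn_i$ be
a unit vector. There is a real $\bu\in(H^2\cap H^1_0)(D)^d$ such that
\begin{gather}
\|\bu\|\le C+O(1/k),\qquad
\|(A-z_0)\bu\|\le C\gamma e^{-\gamma r^2/8}+O(1/k),\label{mode1}\\
\int_DA\bu=\pm2c_T^2k\Big(\int G\,dy\Big)\bp+O(1).\label{mode2}
\end{gather}
The bounds are uniform in $\bp$.
\end{lem}

\pf We drop the index $i$ and work in the channel \eqref{channel}. Let $\Ocal_m$
denote any smooth function or field $F$ there such that
$|\p_s^j\p_y^\beta F|=O(k^{j-m})$ for all $j$ and $\beta$. Put
$$K(y)=k\ell/h(y),\qquad\theta=K(y)s .$$
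Then $\theta=\pm k\ell$ on the faces $s=\pm h(y)$, and
$$
K=k+\Ocal_1,\qquad K^2=k^2+\gamma^2|y|^2+\Ocal_2,\qquad\nabla_y\theta=\Ocal_1 .
$$
The function $R=-\Delta G+\gamma^2|y|^2G-(d-1)\gamma G$ equals
$(2\gamma y\cdot\nabla\chi-\Delta\chi)e^{-\gamma|y|^2/2}$, so
$|R|\le C\gamma e^{-\gamma r^2/8}$.

Write $\p_\bp=\bp\cdot\nabla$ and introduce the potentials
$$
\psi=\frac1kG\sin\theta,\qquad
\phi=-\frac B{k^2}\,\p_\bp G\,\cos\tau\theta,\qquad
B=\frac{\sin k\ell}{\tau\sin\tau k\ell}.
$$
The number $B$ is bounded, by \eqref{tuning}. Direct differentiation gives
$$
(-c_T^2\Delta-z_0)\psi=\frac{c_T^2}kR\sin\theta+\Ocal_2,\qquad
(-c_L^2\Delta-z_0)\phi=\Ocal_2 .
$$
Let $\bv=(\p_s\psi)\bp-(\p_\bp\psi)\bn+\nabla\phi$. On the divergence-free field
$(\p_s\psi)\bp-(\p_\bp\psi)\bn$ the operator $A$ acts as $-c_T^2\Delta$, and on
$\nabla\phi$ it acts as $-c_L^2\Delta$. Hence
\begin{align}
(A-z_0)\bv&=c_T^2R\cos\theta\,\bp+\Ocal_1,\label{res}\\
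\bv&=G\cos\theta\,\bp
+\frac1k\p_\bp G\,(B\tau\sin\tau\theta-\sin\theta)\,\bn+\Ocal_2.\label{lead}
\end{align}

The two explicit terms in \eqref{lead} vanish on both faces. So the traces
$\mathbf g_\pm(y)=\bv|_{s=\pm h(y)}$, and all their derivatives, are $O(k^{-2})$.
With $P=\bn\otimes\bn$, put
$$
\bw=\sum_\pm\frac{h\pm s}{2h}\Big[\cos\big(\tau(\theta\mp k\ell)\big)P\mathbf g_\pm
+\cos(\theta\mp k\ell)(I-P)\mathbf g_\pm\Big].
$$
Then $\bw=\Ocal_2$, and $\bw=\bv$ on the faces. The terms of $A\bw$ containing at
most one $s$-derivative are $\Ocal_1$, so
$$
A\bw=-\big(c_L^2P+c_T^2(I-P)\big)\p_s^2\bw+\Ocal_1=z_0\bw+\Ocal_1 .
$$
The field $\bu=\bv-\bw$ vanishes on the faces and for $|y|$ near $r$. Extended by
zero, it lies in $(H^2\cap H_0^1)(D)^d$, and \eqref{mode1} follows from
\eqref{res} and \eqref{lead}. The second term in \eqref{lead} is odd in $s$, so
$$\int_D\bu=\frac{2\sin k\ell}k\Big(\int G\,dy\Big)\bp+O(k^{-2}).$$
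Since $\int_DA\bu=z_0\int_D\bu+O(1)$, we obtain \eqref{mode2}. \qed

\subsection{The criterion holds generically}

\begin{thm}\label{thmgeneric}
Let $d\ge2$ and fix an isotropic tensor $\tC$. There is a dense $G_\delta$ set
$\mathcal G\subset\mathcal K$ such that, for every $D\in\mathcal G$ and every
$\rho>0$, the criterion \eqref{crit} holds for infinitely many $n$. For these
inclusions the number of spectral gaps tends to infinity as $\mu\to+\infty$.
\end{thm}

\pf For positive integers $\Lambda$ and $\rho$, let
$$
\mathcal G_{\Lambda,\rho}=\{D\in\mathcal K:\
\max(\Lambda,\omega_n^2)<\nu_{n+1}\mbox{ for some }n\}.
$$
This set is open. Indeed, if $D'$ is close to $D$, then
$(1-\varepsilon)D\subset D'\subset(1+\varepsilon)D$, with dilations about an
interior point. Dilating the test spaces in \eqref{minmax}, and in the min-max
formula for $\omega_n^2$, shows that $\nu_n$ and $\omega_n$ are continuous on
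$\mathcal K$.

To prove density, fix $D_0$ and $\varepsilon$, and take $D$ from Lemma
\ref{lemcut}. Put
$$\eta=\gamma^{-d^2},\qquad z=z_0+\ii\eta .$$
We take $\gamma$ large first, and then $k$ large in terms of $\gamma$, with
$z_0>\Lambda$.

Let $\bc\in\RR^d$ be a unit vector. Since $\bn_1$ and $\bn_2$ are not parallel,
there are $i$ and a unit vector $\bp\perp\bn_i$ with $|\bp\cdot\bc|\ge c$. We also
have $\int G\ge c\gamma^{(1-d)/2}$. The field of Lemma \ref{lemmode} therefore
satisfies
$$
\|(A-z)\bu\|\le C\eta,\qquad
\Big|\int_DA\bu\cdot\bc\Big|\ge c\,k\gamma^{(1-d)/2}.
$$
On the other hand, by \eqref{mass},
$$
\im\big(zM(z)\big)=\eta\rho|Y\setminus D|\,I
+\eta\sum_j\frac{\omega_j^4}{|\omega_j^2-z|^2}\,\bfm_j\otimes\bfm_j .
$$
The Cauchy--Schwarz inequality now gives
$$
\Big|\int_DA\bu\cdot\bc\Big|^2
=\Big|\sum_j\omega_j^2(\bfm_j\cdot\bc)\langle\bu,\bu_j\rangle\Big|^2
\le\frac{\|(A-z)\bu\|^2}\eta\,\im\big(zM(z)\big)\bc\cdot\bc .
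$$
Consequently $\im(zM(z))\ge c\,k^2\gamma^{1-d}\eta^{-1}I$.

If $X_1,X_2$ are real symmetric and $X_2$ is positive definite, then
$|\det(X_1+\ii X_2)|\ge\det X_2$, as one sees by diagonalizing
$X_2^{-1/2}X_1X_2^{-1/2}$. Since $|z|\le Ck^2$, it follows that
\beq\label{lower}
|\det M(z)|\ge c\,\gamma^{d(1-d)}\eta^{-d}=c\,\gamma^d\eta^{1-d}.
\eeq
If $M(t)$ were negative definite for no $t\in\,]z_0,z_0+1[$, Lemmas \ref{lemdet}
and \ref{lemupper} would give $|\det M(z)|\le C\eta^{1-d}$. This contradicts
\eqref{lower} for large $\gamma$. By Lemma \ref{lemmass},
$D\in\mathcal G_{\Lambda,\rho}$.

By Baire's theorem,
$\mathcal G=\bigcap_{\Lambda,\rho}\mathcal G_{\Lambda,\rho}$ is dense. Its elements
satisfy \eqref{crit} infinitely often for each integer $\rho$. They do so for every
$\rho>0$, because $\nu_{n+1}$ is nonincreasing in $\rho$. The last assertion
follows from Corollary \ref{corgap}. \qed

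\section{An inclusion for which the criterion always fails}

Let $d=2$, and let $\tC$ be the orthotropic tensor defined by
\beq\label{ortho}
\tC e:e=(e_{11}-e_{22})^2+4e_{22}^2+4e_{12}^2 .
\eeq
It is positive definite. The mixed derivatives cancel in $A$, so that
$$A=\operatorname{diag}(-\p_1^2-b_1\p_2^2,\ -\p_1^2-b_2\p_2^2),\qquad
b_1=1,\quad b_2=5 .$$

\begin{thm}\label{thmsquare}
For the tensor \eqref{ortho} the following statements hold.
\begin{itemize}
\item[\rm(i)] If $D=]\frac14,\frac34[^2$ and $\rho\ge1$, then \eqref{crit} fails
for every $n$. The limiting bands cover $[0,+\infty[$, and any gap $]z',z''[$ of
the crystal satisfies $1/z'-1/z''\le C/\mu$.
\item[\rm(ii)] The conclusion of Theorem \ref{thmgeneric} remains true.
\end{itemize}
\end{thm}

\pf (i) The Dirichlet eigenfunctions are products of sines multiplied by a
coordinate vector $\mathbf e_i$. Their eigenvalues are $4\pi^2(p^2+b_iq^2)$ with
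$p,q\ge1$. The integral of such a normalized eigenfunction is
$4\mathbf e_i/(\pi^2pq)$ if $p$ and $q$ are odd, and zero otherwise. So $M$ is
diagonal, and
$$
M_{ii}(4\pi^2\zeta)=\frac{3\rho}4+\frac{16}{\pi^4}\sum_{p,q\ {\rm odd}}
\Big(\frac1{q^2}+\frac{b_i}{p^2}\Big)\frac1{p^2+b_iq^2-\zeta}.
$$
The poles in $\zeta$ lie in $2+8\ZZ$ for $i=1$, and in $6+8\ZZ$ for $i=2$. Every
real $\zeta$ is at distance at least $2$ from one of these two progressions. Fix
the corresponding $i$. We bound the negative terms of the series.

For fixed $q$, let $p_0$ be the largest odd $p\ge1$ with $p^2+b_iq^2<\zeta$, if
there is one. For $p=p_0-2l\ge1$ we have $p_0^2-p^2=4l(p_0-l)\ge4l(l+1)$. Hence the
sum of $(\zeta-p^2-b_iq^2)^{-1}$ over these $p$ is at most
$$\frac12+\sum_{l\ge1}\frac1{4l(l+1)}=\frac34 .$$
In the same way, for fixed $p$ the corresponding sum over $q$ is at most
$\frac12+\frac1{4b_i}$. Since $\sum_{p\ \rm odd}p^{-2}=\pi^2/8$, we obtain
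$$
M_{ii}(4\pi^2\zeta)\ge\frac{3\rho}4-\frac2{\pi^2}\Big(1+\frac{b_i}2\Big)
\ge\frac34-\frac7{\pi^2}>0 .
$$
So $M$ is never negative definite. By Lemma \ref{lemmass},
$\nu_{n+1}\le\omega_n^2$ for all $n$. The bound on the gaps follows from
\eqref{rate}.

(ii) Isotropy was used only in Lemmas \ref{lemcut} and \ref{lemmode}. In the
coordinates $(x_1,x_2/\sqrt{b_i})$, the $i$th diagonal entry of $A$ is $-\Delta$.
In Lemma \ref{lemcut}, choose the $i$th chord and shape its faces in these
coordinates, omitting the last condition in \eqref{tuning}. There are at least two
critical directions for each $i$. We can therefore make the supporting lines at the
ends of the two chords non-parallel, which is all that the construction requires.

In Lemma \ref{lemmode}, take $c_T=1$ and $\bu=G\cos\theta\,\mathbf e_i$. This field
vanishes on $\p D$, and $(A-z_0)\bu=R\cos\theta\,\mathbf e_i+\Ocal_1$. Hence
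\eqref{mode1} holds, and so does \eqref{mode2} with $\bp$ replaced by
$\sqrt{b_i}\,\mathbf e_i$. Since $\mathbf e_1$ and $\mathbf e_2$ span $\RR^2$, the
proof of Theorem \ref{thmgeneric} applies unchanged. \qed

\section{Conclusion}

For every Lipschitz inclusion, the nonzero band edges converge at the exact rate
$1/\mu$ and have convergent expansions, so that \eqref{crit} is precisely the
condition for a gap whose width does not tend to zero. For a generic convex
isotropic inclusion this condition holds infinitely often, in every dimension and
at every density. It can nevertheless fail for all $n$, even for a square inclusion
with the same density as the matrix. Our example relies on anisotropy. Whether some
isotropic inclusion fails the criterion for all $n$ remains open; by Theorem
\ref{thmgeneric}, the convex ones that do so form at most a meager set.

\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, and H. Lee, Asymptotic analysis of high-contrast
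phononic crystals and a criterion for the band-gap opening, Arch. Ration. Mech.
Anal. 193 (2009), 679--714; arXiv:math/0610018.

\bibitem{AGM} A. \'Avila, G. Griso, and B. Miara, Bandes phononiques interdites en
\'elasticit\'e lin\'earis\'ee, C. R. Acad. Sci. Paris, Ser. I 340 (2005),
933--938.

\bibitem{BB} V. M. Babi\v c and V. S. Buldyrev, {\it Short-Wavelength Diffraction
Theory}, Springer, Berlin, 1991.

\bibitem{BH} A. H. Barnett and A. Hassell, Boundary quasi-orthogonality and sharp
inclusion bounds for large Dirichlet eigenvalues, SIAM J. Numer. Anal. 49 (2011),
1046--1063.

\bibitem{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets,
Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{CKVZ} K. Cherednichenko, A. V. Kiselev, I. Vel\v ci\'c, and
J. \v Zubrini\'c, Effective behaviour of critical-contrast PDEs: micro-resonances,
frequency conversion, and time dispersive properties. II, arXiv:2307.01125.

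\bibitem{Co} S. Cooper, Homogenisation and spectral convergence of a periodic
elastic composite with weakly compressible inclusions, Appl. Anal. 93 (2014),
1401--1430.

\bibitem{CKS} S. Cooper, I. V. Kamotski, and V. P. Smyshlyaev, Quantitative
multiscale operator-type approximations for asymptotically degenerating spectral
problems, arXiv:2307.13151.

\bibitem{vdD} L. van den Dries, A generalization of the Tarski--Seidenberg theorem,
and some nondefinability results, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem{GT} F. Gesztesy and E. Tsekanovskii, On matrix-valued Herglotz functions,
Math. Nachr. 218 (2000), 61--138.

\bibitem{HL} R. Hempel and K. Lienau, Spectral properties of periodic media in the
large coupling limit, Comm. Partial Differential Equations 25 (2000), 1445--1470.

\bibitem{LP} R. Lipton and R. Perera, Bloch spectra for high contrast elastic
media, J. Differential Equations 331 (2022), 1--49; arXiv:2110.08405.

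\bibitem{Zh} V. V. Zhikov, On spectrum gaps of some divergent elliptic operators
with periodic coefficients, St. Petersburg Math. J. 16 (2005), 773--790.

\bibitem{ZP} V. V. Zhikov and S. E. Pastukhova, On gaps in the spectrum of the
operator of elasticity theory on a high contrast periodic structure, J. Math. Sci.
188 (2013), 227--240.

\end{thebibliography}

\end{document}
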